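\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{{\mathbf E}}
\renewcommand{\P}{{\mathbf P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\eps}{\varepsilon}

\title{A Universal Protocol with Optimal Order of Delay for a Random Multiple Access Channel with ``Success--Nonsuccess'' Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}\small
We study adaptive ALOHA when the users learn only whether a slot was successful. We construct one protocol that is stable for every stationary ergodic input of rate $\lambda<e^{-1}$. For i.i.d.\ input with standard deviation $\sigma$, its mean backlog in heavy traffic is at most of order $\sigma(e^{-1}-\lambda)^{-3/2}$. Under mild conditions on the input, no adaptive ALOHA protocol with this feedback does better by more than an absolute constant factor, even if it knows the input law. We also disprove a conjecture of Foss, Hajek and Turlikov, and find exactly which power-law protocols from their class are positive recurrent at all rates below $e^{-1}$.
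\end{quotation}

\section{Introduction}

In an adaptive ALOHA system, every waiting message is transmitted in slot $n$ with a common probability $p_n$, which is computed from the past feedback. The best choice would be the reciprocal of the backlog, but the backlog is not observed. If the users can tell empty slots, successes and collisions apart, every input rate $\lambda<e^{-1}$ can nevertheless be carried, as shown by Hajek and van Loon \cite{HL} and Mikhailov \cite{Mi}. Foss extended this to stationary ergodic input; see the account in \cite{FHT}.

With ``success--nonsuccess'' feedback, a failure does not show whether $p_n$ was too large or too small. Foss, Hajek and Turlikov \cite{FHT} overcame this by choosing $p_n$ at random from two nearby values. For each interval $[\lambda_0,\lambda_1]\subset(0,e^{-1})$ they obtained a protocol that is stable for i.i.d.\ input with rate in that interval. They conjectured that every protocol from a certain class ${\cal A}_3$ is stable for all $\lambda<e^{-1}$. Chebunin \cite{Ch} and Chebunin and Foss \cite{CF} developed the method for channels with multiple reception, again with independent arrivals, and estimated rates of convergence. For adversarial arrivals, Bender, Kopelowitz, Kuszmaul and Pettie \cite{BKKP} obtained constant throughput with the same feedback, using protocols of a different type.

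We give a single protocol that is stable on the whole range $\lambda<e^{-1}$, with no independence assumption on the input. We then show that its delay has the best possible order. Put $\delta=e^{-1}-\lambda$. For i.i.d.\ input with finite variance, an observable backlog could be kept at order $\delta^{-1}$. With success--nonsuccess feedback the optimal order is $\delta^{-3/2}$. Finally, we show that the conjecture on ${\cal A}_3$ is false, and we correct it for power-law parameters. The bare stability statements for i.i.d.\ input may overlap with \cite{Ch,CF}. To our knowledge, the result for ergodic input, both bounds on the backlog and the counterexamples are new.

Some of our tools come from optimisation with bandit feedback. Testing at geometrically finer scales is used in \cite{AFHKR}, and restarting when the observed regret is too large is used in \cite{WL}. The principle that nearly optimal actions are nearly uninformative underlies the lower bound of \cite{BR}. Two-point arguments are applied block by block in \cite{BGZ}.

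Section 2 describes the model and the protocol and states the two main theorems. They are proved in Sections 3 and 4. Section 5 deals with the class ${\cal A}_3$ and with what remains open.

\section{The Model and the Protocol}

The input $\xi_1,\xi_2,\ldots$ is a stationary ergodic sequence of non-negative integers with mean $\lambda$. The backlog satisfies
$$
N_{n+1}=N_n-J_n+\xi_{n+1},\qquad n\ge0,
$$
where $J_n$ is the indicator of a success in slot $n$. Given the whole input, the past and $p_n$, a success has probability $f(N_n,p_n)$, where
$$
f(N,p)=Np(1-p)^{N-1},\qquad f(0,p)=0 .
$$
A {\it protocol} specifies each $p_n$ as a function of $J_0,\ldots,J_{n-1}$ and of independent auxiliary randomness which, as in \cite{FHT}, is common to all users. We put no limit on memory, and the functions may depend on $N_0$ and on the input law.

Our protocol $A_*$ uses no such information. For $k\ge2$, let
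$$
\eps_k=2^{-k},\qquad L_k=1000\cdot16^k,\qquad B_k=\eps_k^2L_k=1000\cdot4^k .
$$
\begin{itemize}
\item A {\it trial} of level $k$ with estimate $S$ uses $p=1-e^{-1/S}$ in each of its slots. It stops and {\it fails} as soon as $|t/e-s|>B_k$, where $t$ is the number of its slots so far and $s$ is the number of successes in them. It stops and {\it passes} if it completes $L_k$ slots without failing.
\item A {\it stage} of level $k$ with centre $S$ runs trials of level $k$ with the estimates $Se^{i\eps_k}$, $i=-9,\ldots,9$, until one passes. The estimate of that trial is the centre of the next stage, which has level $k+1$ and is called the {\it successor}. If all 19 trials fail, there is no successor.
\item A {\it cycle} begins with an independent draw of an integer $I\ge1$, where $\P(I=i)=1/(i(i+1))$. If $I=1$, the cycle is a single slot with $p=1/2$. Otherwise it starts with a stage of level 2 and centre $e^I$, and ends with the first stage that has no successor.
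\end{itemize}
Protocol $A_*$ runs cycles one after another. Thus it keeps an estimate only while the throughput stays near the benchmark $e^{-1}$, and it tightens the tolerance as the cycle goes on.

The control state $\Theta_n$ equals $*$ when a cycle is about to begin. Otherwise it is the current list $(k,S,i,t,s)$. The state $X_n=(N_n,\Theta_n)$ ranges over a countable set ${\cal X}$, and it is a Markov chain if the input is i.i.d.

{\bf Definition 1.} A protocol is {\it stable} for a given input if the law of $N_n$ converges in total variation to a probability law that is the same for all initial states. We write $\overline N$ for the mean of this law.

{\bf Definition 2.} A family $\F$ of laws of $\xi_1$, all with $\lambda\le e^{-1}$, is {\it regular} if $\xi_1^2$ is uniformly integrable over $\F$ and $\inf_\F\P(\xi_1\ge2)>0$.

For example, the Poisson laws with $1/4\le\lambda\le e^{-1}$ form a regular family. Unless stated otherwise, $c$ and $K$ denote positive absolute constants, and $K_\F$ denotes a constant depending only on $\F$. Their values may change from line to line. Recall that $\delta=e^{-1}-\lambda$.

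\begin{theorem}\label{th1}
{\rm(a)} For every stationary ergodic input with $\lambda<e^{-1}$, protocol $A_*$ is stable. Moreover, there is a probability law $\mu$ on ${\cal X}$ to which the law of $X_n$ converges in total variation from every initial state.

{\rm(b)} If, in addition, the input is i.i.d.\ with variance $\sigma^2<\infty$, then
$$
\overline N\le K\left(\frac{1+\sigma}{\delta^{3/2}}+\frac{\sigma^2}{\delta}\right).
$$
\end{theorem}

\begin{theorem}\label{th2}
Let the input be i.i.d., with variance $\sigma^2$ and with law in a regular family $\F$. For every protocol, every initial backlog and every $v\ge1$,
$$
\limsup_{n\to\infty}\frac1n\sum_{t<n}\P(N_t\le v)\le K\delta\,(v/\sigma)^{2/3}+K_\F\,v^{-1/3}.
$$
\end{theorem}

\begin{corollary}\label{cor}
Let the input be as in Theorem \ref{th2}. If $\delta>0$ is small enough in terms of $\F$, then
$$
c\,\sigma\delta^{-3/2}\le\inf_{A\ \mathrm{stable}}\overline N(A)\le\overline N(A_*)\le K\sigma\delta^{-3/2}.
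$$
If $\delta=0$, then no protocol is stable.
\end{corollary}

Indeed, for $v=c\sigma\delta^{-3/2}$ with $c$ and $\delta$ small, the bound in Theorem \ref{th2} is at most $1/2$. For $\delta=0$, let $v\to\infty$. The upper bound follows from Theorem \ref{th1}, since $\lambda(1-\lambda)\le\sigma^2\le K_\F$. By Little's formula, the mean delay has the same order as $\overline N$.

\begin{rem}
The condition $\P(\xi_1\ge2)>0$ cannot be removed from Theorem \ref{th2}. If $\xi_n\le1$ for all $n$ and $N_0=0$, then $p_n\equiv1$ keeps $N_n\le1$ for ever.
\end{rem}

The exponent has a simple informal explanation. A relative error $x$ in the estimate of the backlog costs about $x^2$ in throughput, so $x$ must be kept at order $\sqrt\delta$. Detecting such an error takes about $\delta^{-2}$ slots. During this time the unobserved arrivals fluctuate by $\sigma/\delta$. Hence $N\sqrt\delta$ must be at least of order $\sigma/\delta$.

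\section{Proof of Theorem \ref{th1}}

Let $M_t=\sum_{n=1}^t(\xi_n-\lambda)$ and $W_t=\sum_{n<t}(e^{-1}-J_n)$. Under any protocol,
\begin{equation}\label{bal}
N_t=N_0+M_t-\delta t+W_t .
\end{equation}
Let $g(z)=ze^{-z}$ and $\ell(x)=e^{-1}-g(e^x)$, with $\ell(\pm\infty)=e^{-1}$.

\begin{lemma}\label{loss}
We have $\ell(x)\ge\min(x^2,1)/9$ for all $x$, and $\ell(x)\le x^2/3$ for $|x|\le1$. If $N\ge2$, $S\in[0,\infty]$, $p=1-e^{-1/S}$ and $x=\log(N/S)$, then
$$
\ell(x)-2/N\le e^{-1}-f(N,p)\le\ell(x).
$$
\end{lemma}

\begin{proof}
Write $\ell(x)=e^{-1}(1-e^{-y})$ with $y=e^x-1-x$. For $|x|\le1$ we have $x^2/e\le y\le(e-2)x^2$. By concavity of $1-e^{-y}$, the ratio $\ell(x)/x^2$ then lies between $e^{-1}(1-e^{-1/e})>1/9$ and $(e-2)/e<1/3$. For $|x|>1$, use that $\ell$ is monotone on each half-line.

The last claim is clear for $S\in\{0,\infty\}$. Otherwise put $u=1/S$ and $z=Nu$. Then $f(N,p)=g(z)(e^u-1)/u$, so
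$$
0\le f(N,p)-g(z)\le g(z)ue^u/2\le z^2e^{-z/2}/(2N)\le2/N.\qedhere
$$
\end{proof}

Consider a cycle that begins at time 0 and has length $\tau$. A trial of level $k$ moves $W$ by at most $B_k+1$. Summing geometric series, we see that up to the end of the stage of level $k$,
\begin{equation}\label{det}
t\le21L_k,\qquad |W_t|\le26B_k .
\end{equation}
A stage of level $k\ge3$ cannot begin before time $L_{k-1}$. Hence, whatever the input and the feedback,
\begin{equation}\label{sqrt}
|W_t|\le K\sqrt t,\qquad t\le\tau .
\end{equation}
If time 0 falls inside a cycle, then \eqref{sqrt} holds for the rest of that cycle with a constant depending on $\Theta_0$.

We call a stage of level $k$
\begin{itemize}
\item {\it centred} if its initial backlog $N$ and its centre $S$ satisfy $|\log(N/S)|\le9\eps_k$;
\item {\it calm} if, from its beginning to its end inclusive, $N_n\ge8\cdot4^k$ and $\log N_n$ stays within $\eps_k/4$ of its initial value;
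\item {\it fair} if, in each of its trials, all partial sums of $f(N_n,p_n)-J_n$ have modulus at most $B_k/2$.
\end{itemize}

\begin{lemma}\label{stage}
Given the whole input and the past, a stage is fair with probability at least $0.981$. Suppose that a stage is calm and fair. If it is centred, then it has a successor. Whether or not it is centred, any successor is centred.
\end{lemma}

\begin{proof}
The variables $f(N_n,p_n)-J_n$ are martingale differences with conditional variance at most $1/4$. By Kolmogorov's inequality, each of the at most 19 trials violates fairness with probability at most $L_k/B_k^2=0.001$.

Let the stage be calm and fair, so that $2/N_n\le\eps_k^2/4$. If it is centred, one of its 19 estimates $S'$ satisfies $|\log(N_n/S')|\le\eps_k$ throughout. If the trial with this estimate is reached, Lemma \ref{loss} gives $|t/e-s|\le L_k\eps_k^2/3+B_k/2<B_k$ in it, so it passes.

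Next, if a trial with estimate $S'$ runs for $L_k$ slots and has $|\log(N_n/S')|\ge4\eps_k$ in all of them, then at its end
$$
t/e-s\ge(16/9-1/4)\eps_k^2L_k-B_k/2>B_k .
$$
So a trial that passes has $|\log(N_n/S')|<4\eps_k$ in some slot. At the end of the stage this quantity is at most $4.5\eps_k=9\eps_{k+1}$.
\end{proof}

By the ergodic theorem, the stationary sequences
$$
\xi_n^*=\sup_{j\ge1}\frac{\xi_{n+1}+\dots+\xi_{n+j}}j,\qquad
R_n=\sup_{j\ge0}\,(M_{n+j}-M_n-\delta j/2)
$$
are finite a.s.

\begin{lemma}\label{long}
There is an absolute constant $m_1$ with the following property. If a cycle begins at time $n$ with $N_n=m\ge m_1$ and $\xi^*_n\le m^{1/7}$, then its length $\tau$ satisfies $\E\min(\tau,m^{2/3})\ge\sqrt m$, conditionally on the whole input and the past.
\end{lemma}

\begin{proof}
Let $r=\lfloor\frac16\log_2m\rfloor$. By \eqref{det}, during the stages of levels at most $r$ the backlog differs from $m$ by at most $Km^{2/3+1/7}=o(m\eps_r)$. So these stages are calm when $m$ is large. The first stage is centred if $I=\lceil\log m\rceil$. By Lemma \ref{stage}, we have $\tau\ge L_r\ge m^{2/3}$ with probability at least $0.98^r(\log m+2)^{-2}$. This exceeds $m^{-1/6}$ for large $m$.
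\end{proof}

Steps 1 and 2 below prove part (a) of the theorem, and Steps 3 and 4 prove part (b).

{\bf Step 1. Tightness.} In this step $K$ may depend on the initial state, and time 0 counts as the beginning of a cycle. For events $E_t$, write $\overline d(E_t)=\limsup_n n^{-1}\sum_{t<n}\P(E_t)$.

Fix $v\ge\max(m_1,N_0)$. Let $\chi_t$ be the indicator that a cycle begins at time $t$ with $N_t>v$. The sum of $\min(\tau,N_t^{2/3})$ over such cycles with $t<n$ is at most $n+(N_0+\xi_1+\dots+\xi_n)^{2/3}$. Taking expectations and using Lemma \ref{long}, we get
$$
\overline d(\chi_t=1)\le\eta(v):=v^{-1/2}+\P(\xi_0^*>v^{1/7}),
$$
and $\eta(v)\to0$ as $v\to\infty$.

By \eqref{sqrt}, over the first $l$ slots of a cycle $W$ grows by at most $\delta l/2+K/\delta$. Apply \eqref{bal} from the last time $s\le t$ at which a cycle began with backlog at most $v$. This gives
$$
N_t\le v+\frac K\delta+\max_{s\le t}\Big(M_t-M_s-\frac{\delta(t-s)}4\Big)
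+\max_{s\le t}\sum_{s<u\le t}\Big(\frac K\delta\chi_u-\frac\delta4\Big).
$$
The first maximum is tight in $t$: as in \cite{Lo}, extend the input to negative times and apply the ergodic theorem backwards. The second maximum is the workload of a queue that serves $\delta/4$ per slot. It is therefore positive for at most $K\delta^{-2}\sum_{u<n}\chi_u$ values of $t<n$. Thus $\lim_{y\to\infty}\overline d(N_t>y)\le K\delta^{-2}\eta(v)$ for every large $v$, and this limit is zero.

We turn to $\Theta_t$. Suppose that a cycle begins at time $s$ and lasts at least $l$ slots. Since $N_{s+l}\ge0$, relations \eqref{bal} and \eqref{sqrt} give
\begin{equation}\label{len}
N_u+R_u\ge\delta l/4-K\sqrt l,\qquad s\le u\le s+l/2 .
\end{equation}
Cut the last cycle at time $n$, and let $\Gamma$ be a large integer. By \eqref{len}, cycles longer than $\Gamma$ occupy at most $2\,\#\{u<n:N_u+R_u\ge\delta\Gamma/8\}$ slots. The other cycles with $I>\Gamma^2$ occupy on average at most $n\Gamma\,\P(I>\Gamma^2)\le n/\Gamma$ slots. In the remaining slots $\Theta_t$ lies in a finite set that does not depend on $n$. Hence, for each $\gamma>0$, there is a finite set ${\cal K}\subset{\cal X}$ with
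\begin{equation}\label{tight}
\overline d(X_t\notin{\cal K})<\gamma .
\end{equation}

{\bf Step 2. Coupling.} The pair $((\xi_{n+j})_{j\ge1},X_n)$ is a Feller Markov chain on ${\mathbb Z}_+^{\mathbb N}\times{\cal X}$. The law of its first coordinate does not depend on $n$. By \eqref{tight}, the time averages of its laws are tight, and any limit point is invariant. So there is a version $X_n^*$ of the system, driven by the same input, whose law $\mu$ does not depend on $n$.

Given the input, run $X_n$ and $X_n^*$ independently until they meet, and together afterwards. Choose a finite set ${\cal K}$ and a number $y$ such that the events $E_n=\{X_n,X_n^*\in{\cal K},\ R_n\le y\}$ satisfy $\limsup\P(E_n)\ge1-3\gamma$. Then $E_n$ occurs infinitely often with probability at least $1-3\gamma$.

On $E_n$, at most $y+j/2$ messages arrive in the next $j$ slots, for every $j$. By \eqref{len}, applied to the remainders of the two current cycles, both end within a bounded time. Suppose that each copy then keeps drawing $I=1$ and has a success whenever it is non-empty. Both control states are then $*$, and both backlogs follow the monotone recursion $N\mapsto(N-1)^++\xi$. Within a bounded time the larger backlog is at most 1, and in the next slot the copies meet.

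All these bounds depend only on ${\cal K}$, $y$ and $\delta$. So on $E_n$ the conditional probability of meeting, given the input and the past, is bounded away from zero. By L\'evy's zero--one law, the copies meet a.s.\ on the event that $E_n$ occurs infinitely often. As $\gamma$ is arbitrary, they meet a.s. This proves (a).

{\bf Step 3. The loss in one cycle.} From now on the input is i.i.d.\ with finite variance. Let a cycle begin at time 0 with $N_0=m$. By \eqref{bal}, \eqref{sqrt} and optional stopping, $\delta\,\E(\tau\wedge t)\le m+K\sqrt{\E(\tau\wedge t)}$. Hence $\E\tau<\infty$. We claim that
\begin{equation}\label{cyc}
m\,\E|W_\tau|\le K\big((1+\sigma)^{2/3}m^{1/3}+\delta^{2/5}m^{3/5}\big)\E\tau .
\end{equation}
Since $|W_\tau|\le\tau$, we may assume that $m$ exceeds a large absolute constant. Put
$$
Y_r=\min\Big\{1,\ m^{-1}\Big(\max_{t\le21L_r}|M_t|+21\delta L_r+26B_r\Big)\Big\}.
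$$
The inequality $Y_r^2\le Y_r$ and Doob's inequality give, respectively,
$$
\E Y_r^2\le K16^r/m,\qquad \E Y_r^2\le K\big((1+\sigma)^216^r+\delta^2256^r\big)/m^2 .
$$
Let $r$ be the largest integer with $\E Y_r^2\le10^{-6}4^{-r}$. It exists by the first bound, and because this condition forces $26B_r<m$. The condition fails for $r+1$, so
\begin{equation}\label{r}
m\le K64^r,\qquad 4^{-r}\le K\Big(\Big(\frac{1+\sigma}m\Big)^{2/3}+\Big(\frac\delta m\Big)^{2/5}\Big).
\end{equation}
In particular, $r$ is large.

Let $k\le r$. By \eqref{bal} and \eqref{det}, the probability that a stage of level $k$ begins with backlog below $m/2$ is at most $\P(Y_r>1/2)\le4^{-r}$. Otherwise the stage is calm, provided that the copy of $Y_r$ built from the arrivals after its beginning is at most $\eps_r/20$. This copy is independent of the past, and it exceeds $\eps_r/20$ with probability less than $0.001$.

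Let $P_k$ be the probability that the cycle has a stage of level $k$, and $G_k$ the probability that it has a centred one. By Lemma \ref{stage}, for $2\le k<r$,
\begin{equation}\label{rec}
G_{k+1}\ge0.98\,G_k-4^{-r},\qquad P_{k+1}-G_{k+1}\le0.02\,P_k+4^{-r}.
\end{equation}
Put $u_k=4^kP_k$, so that $u_2=8$. Combining the two inequalities gives
$$
u_{k+1}\ge3.92\,u_k-0.32\,u_{k-1}-8\cdot4^{k-r},\qquad3\le k<r .
$$
Let $U=\sum_{k=3}^{r-1}u_k$. Summation yields $U+u_r\ge3.92\,U-0.32(U+8)-8/3$, so $U\le u_r+3$. The first inequalities in \eqref{rec} and \eqref{r} also give
$$
u_r\ge4^rG_r\ge3.92^r(\log m+2)^{-2}-r\ge1 .
$$
Finally, $\E\tau\ge\sum_{k\ge3}L_{k-1}P_k$. Therefore, by \eqref{det},
$$
\E|W_\tau|\le1+K\sum_{k\ge2}u_k\le K\sum_{k\ge r}4^kP_k\le K4^{-r}\sum_{k\ge r}16^kP_k\le K4^{-r}\E\tau .
$$
Together with \eqref{r}, this proves \eqref{cyc}.

{\bf Step 4. The mean backlog.} Let $Q=(1+\sigma)\delta^{-3/2}+\sigma^2/\delta$. Put $Z=M_\tau+W_\tau$ and $D=N_\tau-m=Z-\delta\tau$. Since $D\ge-m$,
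$$
D^2=DZ-\delta\tau D\le D^2/4+Z^2+m\delta\tau .
$$
By Wald's identities and \eqref{sqrt}, $\E Z=\E W_\tau$ and $\E Z^2\le K(1+\sigma^2)\E\tau$. Hence
$$
\E N_\tau^2-m^2=2m\,\E D+\E D^2\le2m\,\E|W_\tau|-\tfrac23m\delta\,\E\tau+K(1+\sigma^2)\E\tau .
$$
By \eqref{cyc} and Young's inequality, $2m\,\E|W_\tau|\le(m\delta/6+K(1+\sigma)\delta^{-1/2})\E\tau$. Thus
\begin{equation}\label{quad}
\E N_\tau^2-m^2\le\delta(KQ-m/2)\E\tau .
\end{equation}

Next let $V_t=M_t-\delta t/2$. By \eqref{bal} and \eqref{sqrt}, $N_t\le m+V_t+K/\delta$ for $t\le\tau$. The process $V_t^2+\delta\sum_{s<t}V_s-(\sigma^2+\delta^2/4)t$ is a martingale, so $\delta\,\E\sum_{s<\tau\wedge t}V_s\le(\sigma^2+1)\E\tau$. By monotone convergence and \eqref{quad},
\begin{equation}\label{area}
\E\sum_{s<\tau}N_s\le(m+KQ)\E\tau\le\frac2\delta(m^2-\E N_\tau^2)+KQ\,\E\tau .
\end{equation}

Since $\P(\xi_1=0)>0$, the state $x_0=(0,*)$ can be reached from every state, by finishing the current cycle and then drawing $I=1$ repeatedly. So $\mu(x_0)>0$, and the return time $\tau_0$ to $x_0$ has finite mean. Start from $x_0$ and sum \eqref{area} over the cycles before $\tau_0$. The squares telescope, and we obtain
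$$
\overline N=\frac{\E\sum_{s<\tau_0}N_s}{\E\tau_0}\le KQ .
$$
Theorem \ref{th1} is proved.

\section{Proof of Theorem \ref{th2}}

On a regular family, $\sigma$ is bounded above. It is also bounded away from zero, because $\sigma^2\ge\P(\xi_1\ge2)$. Put $T_m=\lceil(m/\sigma)^{4/3}\rceil$. We first show that a protocol loses order $\sqrt{T_m}$ successes in $T_m$ slots, even if it is told the initial backlog $m$.

We use the Bretagnolle--Huber inequality \cite[Theorem 14.2]{LS}: for probability laws $P,P'$ with relative entropy ${\rm KL}(P\|P')$ and for any event $E$,
\begin{equation}\label{BH}
P(E)+P'(E^c)\ge\tfrac12\exp(-{\rm KL}(P\|P')).
\end{equation}

\begin{lemma}\label{block}
There are absolute constants $H>1$ and $c_0\in(0,1)$, and an integer $m_0=m_0(\F)$, with the following property. Let $N_0=m\ge m_0$, $T=T_m$ and $\delta\sqrt T\le1$. Let $\rho=T\wedge\min\{t:|W_t|\ge H\sqrt T\}$. Then $\E W_\rho\ge2c_0\sqrt T$ for every protocol.
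\end{lemma}

\begin{proof}
We take $m$ large in terms of $\F$ and $H$. The constants $c$ and $K$ will not depend on $H$. Put $\theta=\sigma\sqrt T/m$, so that $T^{-1/4}\le\theta\le2T^{-1/4}$.

By conditioning on the auxiliary randomness, we may assume that $p_t=1-e^{-1/S_t}$ is a function of the feedback. So are $W_t$ and $\rho$. For a realisation $\omega$ of the input, let $\P^\omega$ be the conditional law of $(J_t)_{t<\rho}$. We regard
$$
N_t^\omega=m+M_t^\omega-\delta t+W_t,\qquad
\Lambda^\omega=\sum_{t<\rho}\ell\big(\log(N^\omega_t/S_t)\big)
$$
as functions of the feedback, for those $\omega$ that are {\it moderate} in the sense that $\max_{t\le T}|M_t^\omega|\le m/4$. For such $\omega$ and any feedback, $m/2\le N_t^\omega\le2m$ for $t\le\rho$. By Lemma \ref{loss},
\begin{equation}\label{comp}
\Big|W_\rho-\Lambda^\omega-\sum_{t<\rho}\big(f(N_t^\omega,p_t)-J_t\big)\Big|\le4T/m=o(\sqrt T).
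\end{equation}
Under $\P^\omega$, the sum here has mean zero and variance at most $T/4$. Let $F(\omega)=\E^\omega\Lambda^\omega$ for moderate $\omega$, and $F(\omega)=0$ otherwise. The input fails to be moderate with probability at most $16\theta^2=o(1)$, and $|W_\rho|\le H\sqrt T+1$. Hence $\E W_\rho\ge\E F-o(\sqrt T)$, and it suffices to prove that $\E F\ge c\sqrt T$.

Call a pair $(\omega,\omega')$ {\it separated} if $|M_t^\omega|,|M_t^{\omega'}|\le2\sigma\sqrt T$ for $t\le T$, and $M_t^\omega-M_t^{\omega'}\ge\sigma\sqrt T$ for $T/2\le t\le T$. Both members are then moderate. Lindeberg's condition holds uniformly over $\F$. By the invariance principle, two independent inputs are therefore separated with probability at least $c$. Since $F\ge0$, it remains to show that
\begin{equation}\label{two}
F(\omega)+F(\omega')\ge c\sqrt T\quad\text{for every separated pair.}
\end{equation}
We may assume that $F(\omega)\le\sqrt T$.

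Fix $t<\rho$ and the feedback before $t$. Write $N=N_t^\omega$, $N'=N_t^{\omega'}$, $p=p_t$, $u=1/S_t$ and $z=Nu$. Then $|N-N'|\le4\theta m\le8\theta N$. If $p\in\{0,1\}$, both success probabilities vanish. Otherwise let $q(y)=yp\,e^{-u(y-1)}=f(y,p)$, so that $q'(y)=q(y)(1-uy)/y$. Since $q(N')\le1/2$, the relative entropy of the two conditional laws of $J_t$ is at most
$$
\frac{2(q(N)-q(N'))^2}{q(N')}=2\,\frac{(N-N')^2}{y^2}\,(1-uy)^2\,\frac{q(y)^2}{q(N')}
$$
for some $y$ between $N$ and $N'$. As $p\le u$ and $\theta$ is small,
$$
q(y)^2/q(N')=p\,(y^2/N')\,e^{-u(2y-N'-1)}\le2ze^{-z/2}.
$$
So the relative entropy is at most
$$
K\theta^2ze^{-z/2}\big((1-z)^2+z^2\theta^2\big)\le K\theta^2\big(\ell(\log z)+\theta^2\big),
$$
where we used the lower bound on $\ell$ from Lemma \ref{loss}. By the chain rule,
$$
{\rm KL}(\P^\omega\|\P^{\omega'})\le K\theta^2(F(\omega)+T\theta^2)\le K_1,
$$
with $K_1$ an absolute constant that does not depend on $H$.

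For $T/2\le t<\rho$ we have $\log(N_t^\omega/N_t^{\omega'})\ge\theta/2$. So at least one of the two losses in slot $t$ is at least $(\theta/4)^2/9$. On $\{\rho=T\}$ this gives $\Lambda^\omega+\Lambda^{\omega'}\ge2\kappa$, where $\kappa=\sqrt T/600$. By \eqref{comp} and Chebyshev's inequality,
$$
\P^\omega(\rho<T,\ \Lambda^\omega<\kappa)\le(H-1)^{-2}.
$$
Choose $H$ so that this is at most $e^{-K_1}/4$. Applying \eqref{BH} to the event $E=\{\rho<T\}\cup\{\Lambda^\omega\ge\kappa\}$, we get
$$
\P^\omega(\Lambda^\omega\ge\kappa)+\P^{\omega'}(\Lambda^{\omega'}\ge\kappa)\ge e^{-K_1}/4 .
$$
This proves \eqref{two} and the lemma.
\end{proof}

We now prove the theorem. We may assume that $v$ is large in terms of $\F$ and that $\delta\sqrt{T_v}\le c_0$, since otherwise the asserted bound exceeds 1 for suitable constants. Let $\Phi(x)=((2v-x)^+)^2$ and $\alpha=c_0v/\sqrt{T_v}$. Note that
$$
\Phi(y)-\Phi(x)\le-2(2v-x)^+(y-x)+(y-x)^2 .
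$$
Divide time into blocks of three kinds, according to the backlog $m$ at the start of the block. Write $\Delta\Phi$ for the increment of $\Phi(N_t)$ over a block. Expectations are conditional on the past.

If $m<m_0$, the block lasts until the backlog is at least $m_0$. A run of $m_0$ slots with at least two arrivals each achieves this, so the mean length is at most $K_\F$. Here $\Delta\Phi\le-v\le-\alpha K_\F$.

If $m_0\le m\le v$, the block has the length $\rho\le T_m$ from Lemma \ref{block}. By \eqref{bal} and Wald's identities, the increment of the backlog has mean at least $2c_0\sqrt{T_m}-\delta T_m\ge c_0\sqrt{T_m}$, and second moment at most $K_\F T_m$. Since $\sqrt{T_m}\le K_\F v^{2/3}$,
$$
\E\Delta\Phi\le-2vc_0\sqrt{T_m}+K_\F T_m\le-vc_0\sqrt{T_m}\le-\alpha T_m .
$$

If $m>v$, the block is one slot. By Lemma \ref{loss}, the mean increment of the backlog is at least $-\delta-2/v$. So $\E\Delta\Phi\le2v\delta+K_\F$.

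For the first two kinds, $\E\Delta\Phi$ is at most $-\alpha$ times the mean length of the block. These blocks contain every slot with $N_t\le v$. Summing over the blocks that start before time $n$, and using $0\le\Phi\le4v^2$, we obtain
$$
\alpha\sum_{t<n}\P(N_t\le v)\le4v^2+n(2v\delta+K_\F).
$$
Divide by $\alpha n$, let $n\to\infty$, and use $\sqrt{T_v}\le2(v/\sigma)^{2/3}$. Theorem \ref{th2} follows.

\section{Conjectures}

A protocol from the class ${\cal A}_3$ of \cite{FHT} keeps an estimate $S\ge1$ and tosses a fair coin to choose between $p=(1-\eps(S))/S$ and $p=1/S$. After a success, $S$ becomes $S+h(S)$ in the first case and $S-h(S)$ in the second. After a nonsuccess it becomes $S+C$, where $C>0$. It is required that $h(1)=0$, that $h(x)$ and $x-h(x)$ are non-decreasing and unbounded, and that $0<\eps\le1/2$. Further, $h(x)/x\to0$, $\eps(x)\to0$ and $h(x)\eps(x)^2\to\infty$.

Conjecture 2 of \cite{FHT} asserts that each such protocol makes $(N_n,S_n)$ Harris ergodic for every $\lambda<e^{-1}$. If $x-h(x)$ is strictly increasing, this fails for a formal reason: the three updates are injective, so the state space splits into uncountably many countable closed sets. We therefore read the conjecture as asserting {\it positive recurrence} in the sense of \cite{FHT}. This means that some compact set is reached a.s.\ from every state and has bounded mean return times. The conjecture is false in this form too.

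\begin{theorem}\label{th3}
Consider a protocol from ${\cal A}_3$ with $h(x)\asymp x^a$ and $\eps(x)\asymp x^{-b}$ as $x\to\infty$, so that $0<2b<a<1$. Let the input be i.i.d.\ with $0<\lambda<e^{-1}$.

{\rm(a)} If $a+b<1$, then $(N_n,S_n)$ is positive recurrent.

{\rm(b)} If $a+b>1$, then $\P(N_n\to\infty)>0$ from every initial state. The same holds if $a+b=1$ and $\lambda$ is close enough to $e^{-1}$.
\end{theorem}

For instance, the protocol with $h(x)=x^{0.9}-1$ and $\eps(x)=x^{-0.2}/2$ fails at every rate in $(0,e^{-1})$.

\begin{proof}
Constants may now depend on the protocol and on the test function. In state $(N,S)$, put $w=S/N$, $h=h(S)$ and $\eps=\eps(S)$, and let $j$ be the success probability. Then $j-g(1/w)\to0$ as $N+S\to\infty$. The one-step increment $\Delta S$ satisfies
$$
\E\Delta S=C(1-j)+hd,\qquad\E(\Delta S)^2=C^2(1-j)+h^2j ,
$$
where, for some $p$ between $(1-\eps)/S$ and $1/S$,
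\begin{equation}\label{d}
d=\frac{f(N,(1-\eps)/S)-f(N,1/S)}2=\frac{\eps N}{2S}(1-p)^{N-2}(Np-1)=O(\eps).
\end{equation}

(a) Fix $R>\max(\lambda/C,C/\lambda)$ and a large integer $k$. Take a positive $C^2$ function $\varphi$ on $[0,\infty)$ whose derivative has the sign of $w-1$, and which equals $1-Rw$ near 0, $\frac12+(w-1)^{2k}$ near 1, and $w-R$ near infinity. Let $V(N,S)=N\varphi(S/N)$, with $V(0,S)=S$. This function is positive and has bounded gradient. Change $S$ first and $N$ second. By dominated convergence, as $N+S\to\infty$,
$$
\E\Delta V=\E[V(N,S+\Delta S)-V(N,S)]+(\varphi(w)-w\varphi'(w))(\lambda-j)+o(1).
$$
By Foster's criterion \cite{MT} and compactness, it suffices to show that $\limsup\E\Delta V<0$ whenever $N+S\to\infty$ and $w\to w_0\in[0,\infty]$.

If $w_0=0$, then $j\to0$ and eventually $d\ge0$, so the upper limit is at most $\lambda-RC<0$. If $w_0=\infty$, then $j\to0$ and eventually $d\le0$, so it is at most $C-R\lambda<0$.

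Otherwise put $y=w-1$ and $\zeta=\eps+\sqrt{h/(N\eps)}$. Since $a+b<1$, the quantity $\zeta$ decays as a power of $N$. By \eqref{d}, $d=-\gamma\eps(y+O(\eps))$, where $\gamma$ has a positive limit. By Taylor's formula, the first term of $\E\Delta V$ equals
$$
\varphi'(w)(C(1-j)+hd)+O(h\eps\zeta^2\sup|\varphi''|),
$$
where the supremum is over an $O(h/N)$-neighbourhood of $w$. If $w_0\ne1$, this tends to $-\infty$, because $h\eps\to\infty$. If $w_0=1$, it is at most
$$
o(1)+h\eps\big[-cy^{2k}+K\zeta|y|^{2k-1}+K\zeta^2(|y|+\zeta)^{2k-2}\big]\le o(1)+Kh\eps\zeta^{2k}.
$$
The right side tends to zero if $k$ is large enough. Then $\limsup\E\Delta V\le-\delta/2$.

(b) Here $a>2/3$. Let $V(N,S)=N+N^{2-2a}\psi(S/N)$, where $\psi\ge0$ is a $C^2$ function on $[0,\infty)$ with bounded support. As $N\to\infty$, we have $V\sim N$ and $\partial V/\partial N\to1$, uniformly in $S$. Only states with $S=O(N)$ contribute terms containing $\psi$, and for them $|\E\Delta S|\le KN^{a-b}$ by \eqref{d}. Taylor's formula gives, uniformly in $S$,
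\begin{equation}\label{up}
\E\Delta V\ge\lambda-g(1/w)+\Big[\frac{h^2}{2N^{2a}}\psi''(w)g(1/w)-K|\psi'(w)|N^{1-a-b}\Big]-o(1).
\end{equation}
Here $K$ depends on $\psi$ only through its support. When $w$ lies in a compact subset of $(0,\infty)$ and $N$ is large, $h^2/N^{2a}$ is bounded away from zero.

If $a+b>1$, choose $R$ with $g(1/w)\le\lambda/2$ outside $[1/R,R]$. Let $\psi$ be a large multiple of $((2R-w)^+)^3$. The bracket in \eqref{up} is then at least $g(1/w)-o(1)$ on $[1/R,R]$, and at least $-o(1)$ elsewhere. So $\E\Delta V\ge\lambda/2-o(1)$.

If $a+b=1$, let $\psi=\eta\psi_0$, where $\psi_0$ is supported in $[1/2,2]$ and equals $(w-1)^2$ near 1. The bracket is at least $c\eta$ in a fixed neighbourhood of $w=1$. Outside it, the bracket is at least $-K\eta$ and $g(1/w)\le e^{-1}-c$. These constants do not depend on $\eta$. For small fixed $\eta>0$ we get $\E\Delta V\ge c\eta-\delta-o(1)$.

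Thus, under the hypotheses of (b), $\E\Delta V\ge c>0$ for all large $N$. Also $-KN^{1-a}\le\Delta V\le KN^{1-a}+2\xi$, where $\xi$ is the number of arrivals. Hence
$$
\E\frac{(\Delta V)^2}{V+\Delta V}\le KN^{1-2a}+K\,\E\min(\xi^2/N,\xi)\to0 ,
$$
and there is $n_0$ such that, for $N\ge n_0$,
$$
V^2\,\E\Big[\frac1{V+\Delta V}-\frac1V\Big]=-\E\Delta V+\E\frac{(\Delta V)^2}{V+\Delta V}\le-\frac c2 .
$$
We may assume that $V\le2N$ for $N\ge n_0-1$. So $1/V$ is a positive supermartingale until the backlog falls below $n_0$. Starting from $N\ge3n_0$, this never happens with probability at least $1/3$. On that event $\sum_nV(N_n,S_n)^{-2}<\infty$ a.s., so $N_n\to\infty$. Finally, since $j<1$ and $\lambda>0$, the set $\{N\ge3n_0\}$ can be reached from every state.
\end{proof}

Corollary \ref{cor} determines the optimal backlog only up to an absolute constant factor. We have not found the sharp constant, and the parameters of $A_*$ were chosen for ease of proof. We expect the following to hold.

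{\bf Conjecture.} There is a constant $c_*$ such that, within any regular family, $\inf_A\overline N(A)\sim c_*\sigma\delta^{-3/2}$ as $\delta\downarrow0$.

\end{document}
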